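\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gym}{g_{YM}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}

\title{The holonomy of chiral primaries in $SU(N)$ $\NN=2$ superconformal QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the 4d $\NN=2$ $SU(N)$ gauge theory with $2N$ fundamental hypermultiplets, the chiral primaries of scaling dimension $\Delta$ form a vector bundle of rank $D_\Delta$ over the superconformal manifold. Baggio, Niarchos and Papadodimas conjectured that its holonomy is reducible, which would decouple the $tt^*$ equations. Later computations found counterexamples to their ansatz at low dimension, but did not determine the holonomy. We determine it for every $N$ and every $\Delta$: it is the full unitary group $U(D_\Delta)$. The holonomies at different dimensions are also independent, so that any finite sum of these bundles has holonomy $\prod_\Delta U(D_\Delta)$. In particular, no proper family of degenerate chiral primaries is protected from mixing, and all covariantly constant tensors are built from the 2-point functions. The derivation starts from the weak coupling expansion given by supersymmetric localization and does not need the form of the instanton corrections. The terms of order $\gym^4$, $\gym^6$ and $\gym^8$ generate all the factors $SU(D_\Delta)$, however large $N$ and $\Delta$ are. The independence of the abelian factors follows from the large-order growth of perturbation theory.
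\end{abstract}

\section{Introduction}
\label{intro}

When an exactly marginal coupling of a 4d $\NN=2$ superconformal field theory is taken around a closed loop, degenerate chiral primaries come back rotated by a unitary matrix. The curvature responsible for this rotation is the subject of the $tt^*$ equations, found in two dimensions in \cite{CV} and in four dimensions in \cite{Pap}. The group formed by all such rotations, the holonomy group, measures operator mixing in a basis-independent way. A small holonomy group signals a non-renormalization theorem. For instance, the connection is flat for Higgs branch operators and for the $\frac12$-BPS operators of $\NN=4$ super-Yang-Mills theory \cite{Niarchos}, and also for the $\frac14$-BPS operators of that theory \cite{CCMP}.

The simplest theory with a non-trivial answer is $\NN=2$ superconformal QCD (SCQCD), with gauge group $SU(N)$ and $2N$ fundamental hypermultiplets. For $N=2$ there are no degeneracies and the $tt^*$ equations form one Toda chain \cite{BNP14}. For $N\geq3$ the number $D_\Delta$ of chiral primaries of dimension $\Delta$ is unbounded. Baggio, Niarchos and Papadodimas \cite{BNP} proposed that the exact 2-point functions can still be diagonalized in a holomorphic basis. The holonomy would then lie in $U(1)^{D_\Delta}$, and the $tt^*$ equations would split into Toda chains. They checked this at order $\gym^4$ in examples with $N=3,4$. They also described a weaker version, in which the 2-point functions are only block-diagonal, and asked whether the holonomy is fully or partially reducible.

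The closest later result is due to Gerchkovitz, Gomis, Ishtiaque, Karasik, Komargodski and Pufu \cite{GGIKKP}. They showed how to compute all 2-point functions by localization, explained why the ansatz works at order $\gym^4$, and found that it fails at order $\gym^6$ for low-lying operators in the $SU(3)$ and $SU(4)$ theories. Their method has since been applied at large $N$ \cite{BNPV}, to particular towers of operators \cite{Beccaria}, and at large R-charge for $SU(3)$ \cite{GI}. Ref.\ \cite{BRR} found decoupled Toda chains for a different set of quantities, obtained by a coupling-dependent orthogonalization on $S^4$ that proceeds tower by tower.

These results exclude the ansatz as a universal statement, but to our knowledge they leave the holonomy undetermined. Some families of operators might still decouple from the rest. The holonomy might be an irreducible proper subgroup of $U(D_\Delta)$. The rotations at different dimensions might be correlated, as the ring structure could suggest. No finite list of examples can settle these questions. In this paper we show that none of these possibilities occurs, for any $N$ and any $\Delta$.

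\subsection{Summary of main results}

Let $\VV_\Delta$ be the bundle of chiral primaries of dimension $\Delta$, and write the coupling as $\tau=\frac{\theta}{2\pi}+iy$ with $y=4\pi/\gym^2$. Let $\UU$ be any simply connected open set of couplings that contains a ray $\{\theta=\theta_0,\ y\geq y_0\}$.

\medskip
\noindent\textbf{Theorem.} \emph{Let $N\geq2$, and let $\Sigma$ be any finite set of dimensions $\Delta\geq2$ with $D_\Delta\geq1$. In $SU(N)$ SCQCD,}
\begin{equation}
\label{main}
\mathrm{Hol}\Big(\bigoplus_{\Delta\in\Sigma}\VV_\Delta\Big)=\prod_{\Delta\in\Sigma}U(D_\Delta)~.
\end{equation}
\emph{Every element of this group is realized by a loop inside $\UU$.}
\medskip

The right-hand side is the largest group allowed by unitarity and R-charge conservation. The theorem concerns the exact connection. It rests on two standard physical inputs, stated in section \ref{review}: the expression for the connection in terms of 2-point functions, and the localization formula for their weak coupling expansion. The rest of the argument is mathematical. It assumes nothing about the arithmetic independence of the numbers $\zeta(2m-1)$.

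The main step is the following. The correction of order $\gym^4$ separates the chiral primaries $(\Tr\varphi^2)^n h$ according to the dimension $k$ of the ``$C_2$-primary'' $h$ of \cite{BNP}. The corrections of order $\gym^6$ and $\gym^8$ change $k$. We prove that they reach every $C_2$-primary, starting from the identity or from $\Tr\varphi^3$. Although the number of operators grows like the number of partitions, the problem reduces to a recursion for double-trace operators, whose determinant we compute in closed form.

We also obtain the large-order behavior of the perturbative series of $\log\det G_\Delta$, where $G_\Delta$ is the matrix of 2-point functions. Its $m$-th coefficient exceeds that of $\log Z_{S^4}$ by a factor proportional to $m^\Delta$, see \eqref{largeorder}. This fixes the abelian part of \eqref{main}.

\subsection{Outline of the paper}

Section \ref{review} states the inputs. In section \ref{curvature} we extract three elements of the holonomy algebra from perturbation theory. Section \ref{holonomy} proves the theorem, using two propositions that are established in appendices \ref{generation} and \ref{growth}. Section \ref{implications} lists consequences, section \ref{checks} compares our formulae with published results, and section \ref{outlook} discusses open problems.

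\section{Review of the chiral primary bundles and localization}
\label{review}

Let $x$ be a traceless Hermitian $N\times N$ matrix, and set
\begin{equation}
p_a=\Tr x^a~,\qquad d=N^2-1~.
\end{equation}
Replacing $x$ by the vector multiplet scalar $\varphi$ identifies the chiral ring with the ring of invariant polynomials $R=\mathbb{C}[p_2,\ldots,p_N]$. Its part of degree $\Delta$ is denoted $R_\Delta$, and $D_\Delta=\dim R_\Delta$. We use the symbol $p_a$ also for $a>N$, where it is a polynomial in the generators. Note that $p_1=0$.

\paragraph{The connection.}
A constant basis of $R_\Delta$ gives a frame of $\VV_\Delta$ in the holomorphic gauge. If $G_\Delta(\tau,\bar\tau)$ is the matrix of 2-point function coefficients in this frame, the connection is \cite{Pap,BNP14,BNP}
\begin{equation}
\label{connection}
A_\tau=G_\Delta^{-1}\partial_\tau G_\Delta-\kappa_\Delta\,\partial_\tau\log Z_{S^4}~,\qquad A_{\bar\tau}=0~.
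\end{equation}
The second term comes from the phase of the supercharges. We have used that the K\"ahler potential is proportional to $\log Z_{S^4}$ \cite{GGK}. The real constant $\kappa_\Delta$ is proportional to $\Delta$, but our argument works for any value of it. The curvature is $F_\Delta=\partial_{\bar\tau}A_\tau$.

\paragraph{The weak coupling expansion.}
Define
\begin{equation}
\eps=\frac{\gym^2}{16\pi^2}=\frac1{4\pi y}~,
\end{equation}
and let $\langle\cdots\rangle$ be the normalized average over $x\in\mathbb{R}^d$ with weight $e^{-p_2/2}$. The perturbative sphere partition function is a constant times $\eps^{d/2}\langle\ZZ\rangle$ \cite{Pestun}. In terms of the eigenvalues $x_i$,
\begin{equation}
\label{oneloop}
\ZZ=\prod_{n=1}^\infty
\frac{\prod_{i<j}\big(1+\eps\,(x_i-x_j)^2/n^2\big)^{2n}}{\prod_i\big(1+\eps\,x_i^2/n^2\big)^{2Nn}}~.
\end{equation}
Expanding the logarithm gives
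\begin{equation}
\label{logZ}
\log\ZZ=-3\zeta(3)\,\eps^2p_2^2+\frac{10}3\zeta(5)\,\eps^3S_6-\frac72\zeta(7)\,\eps^4S_8+O(\eps^5)~,
\end{equation}
where
\begin{equation}
\label{S68}
S_6=3p_2p_4-2p_3^2~,\qquad S_8=4p_2p_6-8p_3p_5+5p_4^2~.
\end{equation}

The result of \cite{GGIKKP} can be stated as follows. Give $R$ the inner product $\langle\bar f f'\ZZ\rangle/\langle\ZZ\rangle$. For $O\in R_\Delta$, let $O^\perp$ be $O$ minus its orthogonal projection on the invariants of degrees $\Delta-2,\Delta-4,\ldots$. Then, to all orders in $\eps$ and up to a constant normalization of the operators,
\begin{equation}
\label{loc}
G_\Delta(O,O')=\eps^\Delta\,\frac{\langle\overline{O^\perp}\,O'^\perp\ZZ\rangle}{\langle\ZZ\rangle}~.
\end{equation}
We use these formulae in their usual sense. They give the asymptotic expansions of the exact $G_\Delta$ and $Z_{S^4}$, and of their first two derivatives, as $y\to\infty$ at fixed $\theta$. Instanton corrections are exponentially small in this limit, and we need no other information about them.

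\section{The curvature at weak coupling}
\label{curvature}

\subsection{The chiral ring at tree level}
\label{tree}

Let $\Box$ be the Laplacian on $\mathbb{R}^d$, with $|x|^2=p_2$. At tree level $O^\perp$ is the Wick-ordered polynomial $:\!O\!:\,=e^{-\Box/2}O$, as in the approach of \cite{Billo}. Let $V_\Delta$ be the space of these polynomials for $O\in R_\Delta$, with the Gaussian inner product. Let $P$ be the orthogonal projector on $V_\Delta$, and $P_<$ the projector on $V_{\Delta-2}\oplus V_{\Delta-4}\oplus\cdots$.

The tree-level adjoint of multiplication by $p_2$ is proportional to $\Box$. The $C_2$-primaries of \cite{BNP} are therefore the invariant harmonic polynomials,
\begin{equation}
H_k=\{h\in R_k:\ \Box h=0\}~.
\end{equation}
The expansion in spherical harmonics gives $R_\Delta=\bigoplus_{2n+k=\Delta}p_2^nH_k$. Hence $H_k\cong R_k/p_2R_{k-2}$, and $\dim H_k$ is the number of partitions of $k$ into parts $3,\ldots,N$. In particular, $H_1=H_2=0$ and $\dim H_0=1$, while $\dim H_3=1$ for $N\geq3$. We write $(f,f')$ for the average of $\bar ff'$ over the sphere $p_2=1$. Different $H_k$ are orthogonal in this product.

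For $h\in H_k$, Wick ordering produces a Laguerre polynomial,
\begin{equation}
:\!p_2^nh\!:\;=(-2)^nn!\,L_n^{\alpha}(p_2/2)\,h~,\qquad\alpha=k+\frac d2-1~.
\end{equation}
(For $SU(3)$ this separation of radial and angular variables was used in \cite{GI}.) After a positive rescaling of each summand we obtain an isometry
\begin{equation}
\label{decomp}
V_\Delta\cong H_\Delta\oplus H_{\Delta-2}\oplus H_{\Delta-4}\oplus\cdots~.
\end{equation}
We denote by $\Lambda$ the operator that acts on the summand $H_k$ as the number
\begin{equation}
\lambda_k=k(k+d-2)~.
\end{equation}

For a real homogeneous invariant $S$ of degree $2m$, let $\widehat S=PSP$, a Hermitian operator on $V_\Delta$. Its matrix elements factorize into a radial and an angular integral. For $h\in H_k$ and $h'\in H_{k+2j}$, with $j\geq0$ and $k+2j\leq\Delta=2n+k$,
\begin{equation}
\label{factor}
(h',\widehat S\,h)=\rho\;(h',S\,h)~.
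\end{equation}
The angular factor vanishes for $j>m$. For $j\leq m$ the radial integral is
$\int_0^\infty dt\,t^{\alpha+j+m}e^{-t}L_n^\alpha L_{n-j}^{\alpha+2j}$.
We raise both upper indices to $\alpha+j+m$ with $L_n^\alpha=\sum_i(-1)^i\binom liL_{n-i}^{\alpha+l}$ and use orthogonality. This gives
\begin{equation}
\label{rho}
\rho=2^m\sqrt{\frac{n!\,(n-j)!}{\Gamma(n+\alpha+1)\Gamma(n+j+\alpha+1)}}
\sum_{i=0}^{\min(m,n)-j}\binom{m+j}{i+j}\binom{m-j}{i}\frac{\Gamma(n-i+\alpha+m+1)}{(n-j-i)!}~.
\end{equation}
All terms are positive, so $\rho>0$. For $j=m$,
\begin{equation}
\label{rhotop}
\rho^2=4^m\,\frac{n!}{(n-m)!}\,\frac{\Gamma(n+\alpha+m+1)}{\Gamma(n+\alpha+1)}~,
\end{equation}
which increases strictly with $\Delta$ at fixed $k$. Setting $m=2$, $j=0$ in \eqref{rho} gives
\begin{equation}
\label{p22}
\widehat{p_2^2}-\langle p_2^2\rangle=6\Delta(\Delta+d)-2\Lambda~.
\end{equation}

\subsection{2-point functions up to order $\gym^8$}

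Choose a basis that is orthonormal at tree level, and put $K_\Delta=\eps^{-\Delta}G_\Delta$. Equation \eqref{loc} says that the expansion of $K_\Delta$ is a Schur complement,
\begin{align}
\label{schur}
K_\Delta&=\langle\ZZ\rangle^{-1}\Big[P\ZZ P-P\ZZ P_<\,(P_<\ZZ P_<)^{-1}P_<\ZZ P\Big]\\
&=1+\eps^2M_2+\eps^3M_3+\eps^4M_4+O(\eps^5)~.\nonumber
\end{align}
The second term in the bracket starts at order $\eps^4$. From \eqref{logZ} and \eqref{p22},
\begin{align}
M_2&=6\zeta(3)\big[\Lambda-3\Delta(\Delta+d)\big]~,\label{M2}\\
M_3&=\tfrac{10}3\zeta(5)\big[\widehat S_6-\langle S_6\rangle\big]~,\label{M3}\\
M_4&=-\tfrac72\zeta(7)\big[\widehat S_8-\langle S_8\rangle\big]+\zeta(3)^2f_\Delta(\Lambda)~.\label{M4}
\end{align}
The terms proportional to $\zeta(3)^2$ are built only from $p_2$ and the projectors. They act on the radial factor alone, so they are scalar on each $H_k$. This is why they form a function $f_\Delta(\Lambda)$, whose explicit form will not be needed.

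\subsection{Three elements of the holonomy algebra}
\label{three}

Now consider $\bigoplus_{\Delta\in\Sigma}\VV_\Delta$. We write $K$, $F$, $M_i$ for the block-diagonal matrices with the above blocks. Let $\mathfrak h$ be the Lie algebra of the holonomy group of loops in $\UU$ based at $(\theta_0,y_0)$. The curvature at any point of $\UU$, parallel transported to the base point, lies in the complexification $\mathfrak h_{\mathbb C}$ \cite{KN}.

On each block, \eqref{connection} differs from $K^{-1}\partial_\tau K$ by a scalar, which drops out when a block-diagonal matrix is transported. Along the ray we may therefore use the transport equation
\begin{equation}
\partial_yv+iK^{-1}\partial_\tau K\,v=0~.
\end{equation}
Its coefficient is $O(y^{-3})$, so the transport $T(y)$ from $y$ to infinity exists. It is an isometry from the metric $K(y)$ to the tree-level metric, and it has an expansion $T=1+\frac12\eps^2M_2+O(\eps^3)$. Define
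\begin{equation}
\fg=T(y_0)\,\mathfrak h_{\mathbb C}\,T(y_0)^{-1}\subset\bigoplus_{\Delta\in\Sigma}\fgl(V_\Delta)~.
\end{equation}
This is a fixed complex Lie algebra, closed under Hermitian conjugation, and $T(y)F(y)T(y)^{-1}\in\fg$ for all $y\geq y_0$. Since the unitary groups are connected, the theorem is equivalent to $\fg=\bigoplus\fgl(V_\Delta)$.

In perturbation theory $\partial_{\bar\tau}(K^{-1}\partial_\tau K)=\frac14\partial_y(K^{-1}\partial_yK)$. Up to terms that are scalar on each block, we find
\begin{equation}
\label{Fexp}
4y^2\,TFT^{-1}=6\eps^2M_2+12\eps^3M_3+20\eps^4\big(M_4-\tfrac12M_2^2\big)+O(\eps^5)~.
\end{equation}
The conjugation by $T$ first matters at order $\eps^5$. If a function takes values in a fixed linear subspace, so does each coefficient of its asymptotic expansion. Hence $\fg$ contains elements that equal
\begin{equation}
\label{gens}
\Lambda~,\qquad\widehat S_6~,\qquad\widehat S_8+\tilde f_\Delta(\Lambda)
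\end{equation}
on every block $V_\Delta$, up to a scalar on that block. Here $\tilde f_\Delta$ is another function that we will not need.

\section{Determination of the holonomy}
\label{holonomy}

In sections \ref{irreducibility} and \ref{unitary} we fix one dimension $\Delta$ with $D_\Delta\geq2$, so that $N\geq3$. Let $\fa\subset\fgl(V_\Delta)$ be the Lie algebra spanned by the identity and the projection of $\fg$ on this block. It contains the three operators \eqref{gens} and is closed under Hermitian conjugation.

\subsection{Irreducibility}
\label{irreducibility}

The following statement is proved in appendix \ref{generation}.

\medskip
\noindent\textbf{Proposition 1.} \emph{Let $N\geq3$, $k\geq4$ and $h\in H_k$. If $(h,S_6h')=(h,S_8h')=0$ for all $h'\in H_{k'}$ and all $k'<k$, then $h=0$.}
\medskip

Since $\rho>0$ in \eqref{factor}, every summand $H_k$ of \eqref{decomp} with $k\geq4$ is spanned by the images of the blocks of $\widehat S_6$ and $\widehat S_8$ that start at lower summands.

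Let $W\subset V_\Delta$ be invariant under $\fa$. Then $W^\perp$ is invariant too. Both are preserved by $\Lambda$, so each is the sum of its intersections with the $H_k$. Each is therefore preserved by every individual block of $\widehat S_6$ and $\widehat S_8$. The lowest summand, $H_0$ or $H_3$, is one-dimensional. It lies in one of the two subspaces, say $W$. Induction on $k$ then shows that all $H_k$ lie in $W$. Thus $\fa$ acts irreducibly.

\subsection{From irreducibility to $SU(D_\Delta)$}
\label{unitary}

It is classical that very few irreducible Lie algebras contain a matrix of rank one \cite{GQS}. We produce such a matrix and then argue directly. Choose two summands $H_k$, $H_{k'}$ of $V_\Delta$ according to the table
\begin{equation}
\label{table}
\begin{array}{c|ccc}
(k,k')&N=3&N=4&N\geq5\\\hline
\Delta=4&-&(0,4)&(0,4)\\
\Delta\geq6\text{ even}&(0,6)&(4,6)&(4,6)\\
\Delta\text{ odd}&(3,9)&(3,7)&(3,5)
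\end{array}
\end{equation}
In each case $\dim H_k=1$, and the following hold.
\begin{itemize}
\item[$(i)$] The block $H_k\to H_{k'}$ of $\widehat S_6$ or of $\widehat S_8$ is non-zero.
\item[$(ii)$] No other pair of eigenvalues of $\Lambda$ has difference $\lambda_{k'}-\lambda_k$.
\item[$(iii)$] $\lambda_k+\lambda_{k'}$ is not a sum of two eigenvalues of $\Lambda$ that both differ from $\lambda_k$.
\end{itemize}

Consider first the pairs other than $(4,6)$. They consist of the two lowest non-zero summands, so $(i)$ follows from Proposition 1 and $(iii)$ is immediate. For $(0,4)$ there are no other eigenvalues. For $(0,6)$, $(3,9)$ and $(3,5)$ the non-zero summands are equally spaced in $k$, so the first gap of $\Lambda$ is strictly the smallest, which gives $(ii)$. For $(3,7)$ at $N=4$ the difference is $92$. Other differences involving $\lambda_3$ are larger. For odd $l'>l\geq7$, the difference $(l'-l)(l+l'+13)$ is twice an odd number if $l'-l=2$, and exceeds $92$ otherwise.

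For the pair $(4,6)$ we have $d\geq15$. Property $(i)$ is verified in appendix \ref{block46}. The gap $\lambda_6-\lambda_4=2(d+8)$ is smaller than $\lambda_4-\lambda_0=4(d+2)$ and than all later gaps, which gives $(ii)$. Property $(iii)$ could fail only if $\lambda_4+\lambda_6=\lambda_0+\lambda_l$ for some $l$. But $\lambda_4+\lambda_6=10d+32$ lies strictly between $\lambda_8=8d+48$ and $\lambda_{10}=10d+80$.

Since $\Lambda\in\fa$, the components of any element of $\fa$ in the eigenspaces of $\mathrm{ad}\,\Lambda$ belong to $\fa$. By $(i)$ and $(ii)$, $\fa$ contains a matrix $vw^\dagger$ with non-zero $w\in H_k$ and $v\in H_{k'}$. This matrix and its adjoint generate $\fsl(W_2)$, where $W_2=\mathrm{span}(v,w)$. Here and below $\fsl(W)$ acts as zero on $W^\perp$.

Suppose now that $\fsl(W)\subset\fa$ for a proper subspace $W\supseteq W_2$. We show that $W$ can be enlarged. Under $\fsl(W)$,
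\begin{equation}
\fgl(V_\Delta)=\fgl(W)\oplus\fgl(W^\perp)\oplus\Hom(W^\perp,W)\oplus\Hom(W,W^\perp)~.
\end{equation}
The first two terms contain only trivial and adjoint representations. The last two are multiples of $W$ and $W^*$. By irreducibility some element of $\fa$ has a non-zero off-diagonal part, and this part then lies in $\fa$ by itself.

Its two blocks also lie in $\fa$ separately. For $\dim W\geq3$ this holds because $W\not\cong W^*$. For $W=W_2$, subtract from $\Lambda$ an element of $\fsl(W_2)$ so that the result $\Lambda'\in\fa$ equals $\bar\lambda=\frac12(\lambda_k+\lambda_{k'})$ on $W_2$. On the two off-diagonal blocks, $\mathrm{ad}\,\Lambda'$ has eigenvalues $\bar\lambda-\lambda$ and $\lambda-\bar\lambda$, where $\lambda$ runs over the spectrum of $\Lambda$ on $W_2^\perp$. These two sets are disjoint by $(iii)$.

Taking an adjoint if necessary, we conclude that $\fa\cap\Hom(W^\perp,W)\neq0$. This is an $\fsl(W)$-submodule, so it contains $Wz^\dagger$ for some non-zero $z\in W^\perp$. These matrices and their adjoints generate $\fsl(W\oplus\mathbb Cz)$. Repeating the step gives $\fa=\fgl(V_\Delta)$. Hence $[\fg,\fg]$ projects onto $\fsl(V_\Delta)$.

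\subsection{Independence of different scaling dimensions}
\label{independence}

The algebra $\fg$ is closed under Hermitian conjugation, so it is the sum of its center and of simple ideals. For each $\Delta$ with $D_\Delta\geq2$, exactly one simple ideal maps isomorphically onto $\fsl(V_\Delta)$. The other simple ideals act as zero on $V_\Delta$, and the center acts by scalars. We must show that two dimensions $\Delta<\Delta'$ cannot share the same ideal.

If they did, there would be an isomorphism $\fsl(V_\Delta)\to\fsl(V_{\Delta'})$ relating the traceless parts of the two blocks of every element of $\fg$. Then $D_\Delta=D_{\Delta'}$, and $\mathrm{ad}\,\Lambda$ would have the same spectrum on both blocks. Its smallest positive eigenvalue is
\begin{equation}
\begin{array}{c|ccc}
&N=3&N=4&N\geq5\\\hline
\Delta\text{ even}&72&68\text{ or }46&4(d+2)\text{ or }2(d+8)\\
\Delta\text{ odd}&108&92\text{ or }58&2(d+6)
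\end{array}
\end{equation}
Where two values are listed, the first applies at the lowest degenerate dimension. The even and odd values never agree, so $\Delta$ and $\Delta'$ have the same parity. For $N\geq4$ this is impossible, since $\Delta'\geq6$ implies $H_{\Delta'}\neq0$ and hence $D_{\Delta'}>D_\Delta$.

For $N=3$, let $X_+$ be the block of $\widehat S_6$ selected in \eqref{table}, and let $X_-$ be its adjoint. It is non-zero, because modulo $p_2$ it is proportional to multiplication by $p_3^2$. By $(ii)$, the $X_\pm$ are eigencomponents of $\widehat S_6$ under $\mathrm{ad}\,\Lambda$. An isomorphism preserves the Killing form, so $\Tr(X_+X_-)$ would be equal on the two blocks. But this trace is a positive $\Delta$-independent number times \eqref{rhotop} with $m=3$, which increases strictly with $\Delta$.

We conclude that
\begin{equation}
\label{allsl}
\fg\supset\bigoplus_{\Delta\in\Sigma}\fsl(V_\Delta)~.
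\end{equation}
Only the terms of \eqref{schur} up to order $\gym^8$ have been used so far.

\subsection{The abelian factors}
\label{abelian}

Here $N\geq2$. Write $[\eps^m]$ for the $m$-th coefficient of a formal series, and define
\begin{equation}
z_m=[\eps^m]\langle\ZZ\rangle~,\qquad
\omega_*=\frac{\mathrm{diag}(N-1,-1,\ldots,-1)}{\sqrt{N(N-1)}}~.
\end{equation}
Appendix \ref{growth} proves the following.

\medskip
\noindent\textbf{Proposition 2.} \emph{For large $m$, $z_m\neq0$. As $m\to\infty$ at fixed $N$ and $\Delta\geq2$,}
\begin{equation}
\label{largeorder}
[\eps^m]\log\langle\ZZ\rangle=z_m\big(1+o(1)\big)~,\qquad
[\eps^m]\log\det K_\Delta=z_m\,(2m)^\Delta\big(\beta_\Delta+o(1)\big)~.
\end{equation}
\emph{Here $\beta_\Delta=\sum_IO_I(\omega_*)^2$, where the $O_I$ form a real basis of $R_\Delta$ that is orthonormal at tree level.}
\medskip

If $D_\Delta\geq1$, then $R_\Delta$ contains $p_2^{\Delta/2}$ or, for odd $\Delta$ and $N\geq3$, $p_3p_2^{(\Delta-3)/2}$. Neither vanishes at $\omega_*$, so $\beta_\Delta>0$.

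Suppose that $\fg\neq\bigoplus\fgl(V_\Delta)$. By \eqref{allsl} there are constants $c_\Delta$, not all zero, such that $\sum c_\Delta\Tr X_\Delta=0$ for all $X\in\fg$. In particular $\sum c_\Delta\Tr F_\Delta=0$ along the ray. By \eqref{connection} this reads
\begin{equation}
\label{relation}
\partial_\tau\partial_{\bar\tau}\Big(\sum_\Delta c_\Delta\log\det G_\Delta-\kappa\log Z_{S^4}\Big)=0
\end{equation}
for some constant $\kappa$. Since $y^2\partial_y^2\,\eps^m=m(m+1)\eps^m$, we obtain for every $m\geq1$
\begin{equation}
\sum_\Delta c_\Delta\,[\eps^m]\log\det K_\Delta=\kappa\,[\eps^m]\log\langle\ZZ\rangle~.
\end{equation}
Let $\Delta$ be the largest dimension with $c_\Delta\neq0$. Dividing by $z_m(2m)^\Delta$ and sending $m\to\infty$ gives $c_\Delta\beta_\Delta=0$, a contradiction.

Hence loops in $\UU$ produce all of $\prod U(D_\Delta)$. Other loops cannot enlarge this group, because parallel transport is unitary and preserves $\Delta$. This proves the theorem.

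\section{Implications of the maximal holonomy}
\label{implications}

\subsection{No partial decoupling of the $tt^*$ equations}

If $G_\Delta$ were block-diagonal in some holomorphic frame on $\UU$, the connection \eqref{connection} would be block-diagonal too. The theorem excludes this. Both the strong and the weak no-mixing conjecture of \cite{BNP} therefore fail at \emph{every} degenerate dimension, for every $N\geq3$. No holomorphic redefinition of the operators, including one by instanton terms, can restore them. For example, at $\Delta=6$ and $N\geq6$, Ref.\ \cite{BNP} asked whether the holonomy is $U(1)^4$ or $U(1)^2\times U(2)$. It is $U(4)$.

One can still diagonalize $G_\Delta$ by a non-holomorphic change of basis, but no such change makes the connection reducible. There is no conflict with the Toda equations of \cite{BRR}, whose orthogonalization is not a holomorphic change of frame of $\VV_\Delta$.

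If the 2-point functions are real analytic on the smooth part of the superconformal manifold, the local holonomy group at each point equals the restricted holonomy group \cite{KN}. Under that additional assumption, \eqref{main} holds for loops in an arbitrarily small neighborhood of any smooth point, including at strong coupling.

\subsection{Covariantly constant tensors}

A covariantly constant tensor is invariant under the holonomy group. The invariant tensors of $\prod U(D_\Delta)$ are spanned by products of the metrics of the factors. Hence every covariantly constant tensor with chiral and anti-chiral indices is a linear combination of products of these metrics. In particular, for $\Delta,\Delta'\geq2$ there is no non-zero covariantly constant map
\begin{equation}
\VV_\Delta\otimes\VV_{\Delta'}\to\VV_{\Delta+\Delta'}~,
\end{equation}
whether given by the operator product or by anything else.

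Section \ref{abelian} also excludes \eqref{relation} for arbitrary $\kappa$. Thus there is no identity $\prod_\Delta(\det G_\Delta)^{c_\Delta}=Z_{S^4}^\kappa\,|f(\tau)|^2$ with $f$ holomorphic and finitely many $c_\Delta$, unless all $c_\Delta$ vanish.

\section{Checks in perturbation theory}
\label{checks}

\subsection{Order $\gym^4$}

By \eqref{M2}, the norm of $p_2^nh$ with $h\in H_k$ is corrected by the factor
\begin{equation}
1-\nu\,\frac{\zeta(3)\gym^4}{\pi^4}~,\qquad\nu=\frac3{128}\big[3\Delta(\Delta+d)-k(k+d-2)\big]~.
\end{equation}
We compare this with the ratios of coefficients found from Feynman diagrams in \cite{BNP}:
\begin{equation}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
(N,\Delta,k)&(3,6,0)&(3,6,6)&(3,8,6)&(4,4,4)&(4,6,4)&(4,6,6)\\\hline
\nu&\frac{189}{32}&\frac{135}{32}&\frac{117}{16}&\frac{15}4&\frac{465}{64}&\frac{99}{16}\\
\text{diagrams}&\frac{272160}{46080}&\frac{28350}{6720}&\frac{1965600}{268800}&\frac{18900}{5040}&\frac{3368925}{463680}&\frac{151559100}{24494400}
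\end{array}
\end{equation}
The two rows agree. At this order only $\Lambda$ appears, which is why no mixing was visible in \cite{BNP}.

\subsection{Order $\gym^6$}

For $SU(3)$ we have $S_6=\frac32p_2^3-2p_3^2$. Its angular expectation value is $\frac{17}{12}$ in $H_0$ and $\frac43$ in $H_6$, and $\langle S_6\rangle=1360$. At $\Delta=6$, formula \eqref{rho} with $m=3$, $j=0$ gives $\rho=19200$ for $k=0$ and $\rho=10560$ for $k=6$. The diagonal entries of $\widehat S_6-\langle S_6\rangle$ are then $25840$ and $12720$. Those of $\eps^3M_3$ are
\begin{equation}
\frac{969000}{46080}\,\frac{\zeta(5)\gym^6}{\pi^6}~,\qquad\frac{139125}{2\cdot6720}\,\frac{\zeta(5)\gym^6}{\pi^6}~.
\end{equation}
At this order the diagonal entries do not depend on the order of orthogonalization. They match the correlators called $F_{(3,0)}$ and $F_{(0,2)}$ in \cite{BRR}.

\section{Outlook}
\label{outlook}

We have shown that the chiral primaries of $SU(N)$ SCQCD mix as much as unitarity and R-charge conservation allow. This is the opposite extreme from the flat bundles of $\NN=4$ super-Yang-Mills theory, although the two theories have the same chiral ring at tree level.

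The method of section \ref{curvature} applies to other Lagrangian theories, but the answer may differ. With one symmetric and one antisymmetric hypermultiplet the $\zeta(3)$ term is absent \cite{BRR}, so $\Lambda$ is not available at leading order. In quiver theories the superconformal manifold has higher dimension and the curvature has more components. It would be interesting to find out which theories have maximal holonomy.

Our theorem holds at fixed $N$ and $\Delta$. It does not say how large the mixing is, and it is compatible with simplifications in the planar limit or at large R-charge \cite{BNPV,GI}. Nor does it imply random matrix statistics for the curvature, in the sense of \cite{CCMP}. Equations \eqref{factor}--\eqref{M4} give a starting point for studying that question.

\appendix

\section{Generation of the $C_2$-primaries}
\label{generation}

In this appendix we prove Proposition 1. We never assume that different products of traces are linearly independent, so the argument is valid at finite $N$.

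\subsection{Reformulation}

Let $h\in H_k$ satisfy the hypothesis. Define the linear functional $\ell(w)=(h,w)$ on $R_k$. It vanishes on $p_2R_{k-2}$. For $h'\in H_l$,
\begin{equation}
\Box(p_2^ih')=2i(2i+2l+d-2)\,p_2^{i-1}h'~.
\end{equation}
Hence, for $w\in R_{k+2j}$, the polynomial $\Box^jw$ equals modulo $p_2$ a non-zero multiple of the component of $w$ in $H_k$. On the sphere, any invariant of degree less than $k$ is a sum of elements of $H_{k'}$ with $k'<k$. The hypothesis therefore gives
\begin{equation}
\label{constraints}
\ell\big(\Box^j(S\,g)\big)=0~,\qquad S\in\{S_6,S_8\}~,\quad\deg g<k~,\quad\deg(Sg)=k+2j~.
\end{equation}
We will show that $\ell=0$, which implies $(h,h)=0$.

Set
\begin{equation}
s=d+2k\geq8+2k~.
\end{equation}
From $\Box(p_2w)=p_2\Box w+(2d+4\deg w)\,w$ we obtain, modulo $p_2$,
\begin{equation}
\label{p2rules}
\Box(p_2w)\equiv2s\,w\quad(w\in R_k)~,\qquad\Box^2(p_2w)\equiv4(s+2)\,\Box w\quad(w\in R_{k+2})~.
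\end{equation}

\subsection{Joining traces}

The $SU(N)$ completeness relation gives
\begin{equation}
\label{fierz}
\nabla p_a\cdot\nabla p_b=ab\Big(p_{a+b-2}-\frac1Np_{a-1}p_{b-1}\Big)~.
\end{equation}
On a formal product of traces, let $E$ be the sum over all pairs of factors of the replacement $p_ap_b\to ab\,p_{a+b-2}$. Let $J(r,e)$ be the ideal of $R$ generated by the products of $r$ traces, each of degree at least $2$, whose total degree is less than $e$. For $r\geq2$ we claim that
\begin{equation}
\label{ideal1}
\Box J(r,e)\subset J(r-1,e-2)~.
\end{equation}
We also claim that, if $f$ is a product of $r$ traces of degrees at least $3$ and total degree exactly $e$, then
\begin{equation}
\label{ideal2}
\Box(fu)\equiv2(Ef)\,u\mod J(r-1,e-2)\qquad\text{for all }u\in R~.
\end{equation}

To see this, let $f$ be any product of $r$ traces and expand $\Box(fu)$ by the Leibniz rule. If at most one factor of $f$ is differentiated, then $r-1$ factors survive. Their total degree is at most $\deg f-2$, and at most $\deg f-3$ in the situation of \eqref{ideal2}. If two factors are differentiated, we use \eqref{fierz}. The $1/N$ term either vanishes or contains $r-1$ traces of total degree at most $\deg f-4$. The remaining terms add up to $2(Ef)u$, and each contains $r-1$ traces of total degree $\deg f-2$. Both claims follow.

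Joining two traces of degree at least $3$ gives a trace of degree at least $4$, so \eqref{ideal1} and \eqref{ideal2} can be iterated. We will need
\begin{equation}
\label{E2three}
\tfrac12E^2(p_ap_bp_c)=abc\,(a+b+c-3)\,p_{a+b+c-4}~.
\end{equation}
On a product $p_ap_bp_cp_e$, the operator $\frac12E^2$ gives four terms in which \eqref{E2three} is applied to three of the factors. It also gives three terms of the type $abce\,p_{a+b-2}p_{c+e-2}$, one for each pairing.

\subsection{Multi-trace operators}

We prove by induction on $n=6,\ldots,k+1$ that $\ell$ vanishes on $J(2,n)\cap R_k$. For $n\leq6$ this holds because $J(2,n)\subset p_2R$. Assume it for some $n$ with $6\leq n\leq k$. Fix $u\in R_{k-n}$ and put
\begin{equation}
\xi_a=\ell(p_a\,p_{n-a}\,u)=\xi_{n-a}~,\qquad3\leq a\leq n-3~.
\end{equation}
The induction step amounts to showing that all $\xi_a$ vanish. We evaluate three cases of \eqref{constraints} with the rules \eqref{p2rules}, \eqref{ideal1} and \eqref{ideal2}.

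First, for $n\geq7$ and $b=n-4$,
\[
0=\ell\big(\Box(S_6p_bu)\big)=6s\,\xi_4-4(9\xi_4+6b\,\xi_3)~,
\]
so that
\begin{equation}
\label{relA}
(s-6)\,\xi_4=4(n-4)\,\xi_3~.
\end{equation}

Second, for $a,b\geq3$ with $a+b=n-2$,
\begin{align*}
0=\ell\big(\Box^2(S_6p_ap_bu)\big)={}&24(s+2)\big[4a\,\xi_{a+2}+4b\,\xi_a+ab\,\xi_4\big]\\
&-16\big[9a(a+3)\xi_{a+2}+9b(b+3)\xi_a+6ab(n-2)\xi_3+9ab\,\xi_4+18ab\,\xi_{a+1}\big]~.
\end{align*}
Dividing by $48$ and using \eqref{relA}, we obtain the recursion
\begin{equation}
\label{relB}
a(2s-5-3a)\,\xi_{a+2}-6ab\,\xi_{a+1}+b(2s-5-3b)\,\xi_a+ab\,(\xi_4-4\xi_3)=0~.
\end{equation}

Third, for $n\geq9$ and $b=n-6$,
\[
0=\ell\big(\Box(S_8p_bu)\big)=8s\,\xi_6-16(15\xi_6+3b\,\xi_5+5b\,\xi_3)+10(16\xi_6+8b\,\xi_4)~,
\]
so that
\begin{equation}
\label{relC}
(s-10)\,\xi_6=(n-6)(6\xi_5-10\xi_4+10\xi_3)~.
\end{equation}

Since $s\geq2n+8$, the coefficients $s-6$ and $2s-5-3a$ are positive. By \eqref{relA} and \eqref{relB}, it is therefore enough to show that $\xi_3=0$.

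For $n=6$ this follows from $\ell(S_6u)=0$. For $n=7$ we have $\xi_4=\xi_3$, and \eqref{relA} gives $(s-18)\xi_3=0$ with $s\geq22$. For $n=8$, the condition $\ell(S_8u)=0$ gives $5\xi_4=8\xi_3$. Then \eqref{relA} gives $(s-16)\xi_3=0$ with $s\geq24$.

For $n\geq9$, the cases $a=3$ and $a=4$ of \eqref{relB} read
\begin{align}
6(s-7)\,\xi_5&=(n-5)\big[15\xi_4-(2s-3n-2)\xi_3\big]~,\label{B3}\\
4(2s-17)\,\xi_6&=(n-6)\big[24\xi_5-(2s-3n+17)\xi_4+16\xi_3\big]~.\label{B4}
\end{align}
Eliminating $\xi_6$ between \eqref{relC} and \eqref{B4} gives
\begin{equation}
24(s-7)\,\xi_5=\big[-2s^2+(3n+83)s-30n-510\big]\xi_4+(520-64s)\,\xi_3~.
\end{equation}
Comparing with \eqref{B3},
\begin{equation}
\big[2s^2-(3n+83)s+90n+210\big]\xi_4+4\big[(26-2n)s+3n^2-13n-140\big]\xi_3=0~.
\end{equation}
We multiply by $(s-6)/4$ and use \eqref{relA}. The coefficient of $\xi_3$ becomes $18s^2-(72n-36)s+72n(n-1)$, which factorizes:
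\begin{equation}
\label{det}
18\,(s-2n)(s-2n+2)\,\xi_3=0~.
\end{equation}
Since $s-2n=d+2(k-n)>0$, we find $\xi_3=0$. This completes the induction.

\subsection{The single-trace operator}

We now know that $\ell$ vanishes on all multi-trace operators of degree $k$, that is, on $J(1,k)\cap R_k$. Only $\ell(p_k)$ remains. The same rules give
\begin{align}
k=4:&\qquad0=\ell(\Box S_6)=6(s-6)\,\ell(p_4)~,\\
k\geq5:&\qquad0=\ell\big(\Box^2(S_6p_{k-2})\big)=48(k-2)(2s-3k+1)\,\ell(p_k)~.
\end{align}
Both coefficients are positive. Hence $\ell=0$, and Proposition 1 is proved.

\subsection{The block $H_4\to H_6$}
\label{block46}

Here we verify property $(i)$ of section \ref{unitary} for the pair $(4,6)$. For $N\geq4$ the space $H_4$ is spanned by
\begin{equation}
h_4=p_4-\Big(\gamma-\frac1N\Big)p_2^2~,\qquad\gamma=\frac{3N^2-2}{N(N^2+1)}~.
\end{equation}
We must show that $\Box^2(S_6h_4)\not\equiv0$ modulo $p_2$. Now $k=6$ and $s=N^2+11$. Using \eqref{fierz}, $\Box p_3=0$ and $\Box p_5=(10N-20/N)p_3$, we find
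\begin{align}
\Box(p_3^2h_4)&=18\big(p_4-p_2^2/N\big)h_4+48\,p_3(p_5-\gamma p_2p_3)~,\\
\Box(p_4h_4)&\equiv32\big(p_6-p_3^2/N\big)~,\qquad
\Box(p_3p_5)\equiv30p_6+(10N-20/N)\,p_3^2~.
\end{align}
With \eqref{p2rules} these give
\begin{equation}
\label{b46}
\frac1{192}\,\Box^2(S_6h_4)\equiv(2s-17)\,p_6-\Big(\frac{2s-12}N+5N-s\gamma\Big)p_3^2~.
\end{equation}
For $N\geq6$ this is non-zero, because $p_6$ is an independent generator. For $N\leq5$, Newton's identities give $p_6\equiv p_3^2/3$. The right-hand side is then $\frac5{51}p_3^2$ for $N=4$ and $\frac{302}{195}p_3^2$ for $N=5$. As a check, it vanishes for $N=3$, where $h_4=0$.

\section{Large orders of perturbation theory}
\label{growth}

In this appendix we prove Proposition 2. The relation between the poles of the one-loop determinant and the large-order behavior was studied in \cite{Russo,ARS}, and polar coordinates were used in \cite{Honda} to establish Borel summability for $SU(N)$. What we need is the dependence of the leading growth on the inserted operator.

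\paragraph{Moments.}
Write $\ZZ=\sum_m\eps^m\ZZ_m(x)$, where $\ZZ_m$ is homogeneous of degree $2m$. For $\omega$ on the unit sphere, let $\mu(\omega)=\max_i\omega_i^2$. Tracelessness gives $\mu\leq\mu_*=(N-1)/N$, with equality exactly on the set $\Omega$ of conjugates of $\pm\omega_*$.

By \eqref{oneloop}, $\ZZ(\omega)$ is meromorphic in $\eps$, with poles only at $\eps=-n^2/\omega_i^2$. Let $B=\{\mu>\mu_*-\eta\}$ with $\eta$ small. On $B$,
\begin{equation}
\ZZ(\omega)=(1+\eps\mu)^{-q}\,\Phi(\eps,\omega)~,
\end{equation}
where $\Phi$ is continuous, bounded, and holomorphic in $\eps$ for $|\eps|\leq2/\mu_*$.

For $N\geq3$ a single eigenvalue attains the maximum, and $q=2N$. The numerator of \eqref{oneloop} does not vanish at $\eps=-1/\mu_*$, $\omega=\omega_*$, because $N/(N-1)$ is not an integer. For $N=2$ the set $\Omega$ is the whole sphere. There the denominator has a zero of order $8$ and the numerator a zero of order $4$, so $q=4$. In all cases $\Phi(-1/\mu_*,\omega)$ is a non-zero real constant on $\Omega$.

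Cauchy's formula now gives, uniformly on $B$,
\begin{equation}
\ZZ_m(\omega)=(-\mu)^m\,m^{q-1}\Big[\frac{\Phi(-1/\mu,\omega)}{(q-1)!}+O(1/m)\Big]~.
\end{equation}
Outside $B$ we have $\ZZ_m=O(\mu_1^m)$ for some $\mu_1<\mu_*$. The weight $\mu^m$ concentrates on $\Omega$ as $m\to\infty$. Hence $(1,\ZZ_m)\neq0$ for large $m$, and for every real even invariant polynomial $O$,
\begin{equation}
\frac{(O,\ZZ_m)}{(1,\ZZ_m)}\to O(\omega_*)~,\qquad\frac{(1,\ZZ_{m+1})}{(1,\ZZ_m)}\to-\mu_*~.
\end{equation}
The radial integrals obey $\langle p_2^{m+1}\rangle=(2m+d)\langle p_2^m\rangle$. If $O$ has degree at most $2e$, and $O_{\rm top}$ is its part of degree $2e$, it follows that
\begin{equation}
\label{moments}
\langle O\,\ZZ_m\rangle=z_m\,(2m)^e\big(O_{\rm top}(\omega_*)+o(1)\big)~,\qquad\frac{z_{m+1}}{z_m}\sim-2\mu_*m~.
\end{equation}

\paragraph{Non-linear terms.}
We use the following version of a result of Bender \cite{Bender}. Let $b_m>0$ satisfy $b_{m+1}/b_m\sim cm$ with $c>0$. Let $f_1,\ldots,f_t$ be formal series without constant term, with coefficients $O(b_m)$. If $\Psi$ is analytic at the origin, then
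\begin{equation}
\label{bender}
[\eps^m]\,\Psi(f_1,\ldots,f_t)=\sum_i\partial_i\Psi(0)\,[\eps^m]f_i+O(b_{m-1})~.
\end{equation}

For completeness we give the proof. Write $b_m=m!\,c^ma_m$, so that $a_{m+1}/a_m\to1$. For large $m$ and $1\leq i\leq m/2$,
\begin{equation}
\frac{b_ib_{m-i}}{b_{m-1}}=c\,i\binom{m-1}{i-1}^{-1}\frac{a_ia_{m-i}}{a_{m-1}}\leq\text{const}\cdot i\,2^{-i}\,(3/2)^i~.
\end{equation}
Hence $\sum_{i=1}^{m-1}b_ib_{m-i}\leq Cb_{m-1}$ for all $m\geq2$, with some constant $C$. By induction, the $r$-fold convolution of $b$ is at most $C^{r-1}b_{m-r+1}$. The Taylor coefficients of $\Psi$ grow at most exponentially, so its terms of order $r\geq2$ contribute at most $\sum_{r=2}^mC_1^r\,b_{m-r+1}$. Since $b_{m-r+1}/b_{m-1}\leq C_2^{r-2}/(r-2)!$, this sum is $O(b_{m-1})$.

\paragraph{Determinants.}
The first equation in \eqref{largeorder} follows from \eqref{bender} with $b_m=|z_m|$ for large $m$.

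For the second, choose a real orthonormal basis $\psi_I=\,:\!O_I\!:$ in each of $V_\Delta,V_{\Delta-2},\ldots$. Let $\mathcal G_{\leq}$ be the matrix $\langle\psi_I\psi_J\ZZ\rangle$ on the sum of these spaces, and let $\mathcal G_<$ be its submatrix with $V_\Delta$ omitted. By \eqref{schur},
\begin{equation}
\log\det K_\Delta=\log\det\mathcal G_\leq-\log\det\mathcal G_<-D_\Delta\log\langle\ZZ\rangle~.
\end{equation}
Both matrices equal the identity at $\eps=0$. By \eqref{moments}, all their entries have coefficients $O(b_m)$, where now $b_m=|z_m|(2m)^\Delta$ for large $m$. The linear term of $\log\det$ at the identity is the trace, so \eqref{bender} gives
\begin{equation}
[\eps^m]\log\det K_\Delta=\sum_{\psi_I\in V_\Delta}\langle\psi_I^2\,\ZZ_m\rangle-D_\Delta z_m+o(b_m)~.
\end{equation}
The top part of $\psi_I^2$ is $O_I^2$. Applying \eqref{moments} with $e=\Delta$ yields \eqref{largeorder}.

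\end{document}
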